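# An Easton-like Theorem for Cardinal Exponentiation without Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** For infinite cardinals $\kappa\le\lambda$, let $\theta(\lambda,\kappa)$ be the least nonzero ordinal which is not a surjective image of ${}^\kappa\lambda$. From a proper class of measurable cardinals, we construct models of $ZF$ in which $\theta(\lambda,\kappa)$ is prescribed at all pairs left open by the formulas of Hausdorff and Tarski, subject only to monotonicity and König's inequality. In particular, the surjective gimel function $\theta(\lambda,\operatorname{cf}\lambda)$ can be prescribed at all regular and singular cardinals simultaneously. The large cardinal hypothesis is optimal.

**Introduction.** Easton [E] determined the possible values of $2^\kappa$ for regular $\kappa$. In $ZFC$, the whole of cardinal exponentiation is computed from the *gimel function* $\lambda^{\operatorname{cf}\lambda}$, so what remains is its behavior at singular $\lambda$. The Singular Cardinals Hypothesis ($SCH$) says that $\lambda^{\operatorname{cf}\lambda}=\lambda^+$ whenever $2^{\operatorname{cf}\lambda}<\lambda$. Its failure requires a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$ in an inner model [G], and it cannot fail arbitrarily. By Silver [Si], the first failure has countable cofinality. By Shelah [Sh1], $\aleph_\omega^{\aleph_0}<\aleph_{\omega_4}$ if $2^{\aleph_0}<\aleph_\omega$.

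Without Choice, a set can be measured by the ordinals onto which it maps. For well-ordered infinite cardinals $\kappa\le\lambda$, put
$$\theta(\lambda,\kappa):=\min\{\gamma>0\mid\text{there is no surjection }{}^\kappa\lambda\to\gamma\}.$$
Thus $\theta(\kappa):=\theta(\kappa,\kappa)$ measures $\mathcal P(\kappa)$. Building on Gitik and Koepke [GK], Fernengel and Koepke [FK1] showed that in $ZF$, any monotone function with values at least $\kappa^{++}$ can be $\theta(\kappa)$. In [FK2] they obtained a version with $DC$ for set-many cardinals.

These results concern power sets, and they do not reach the gimel function at singular cardinals. If $0^\sharp$ does not exist, Jensen's covering theorem makes ${}^\kappa\lambda$ a surjective image of $\lambda^+\times\mathcal P(\kappa\cdot\aleph_1)$. So the models of [FK1], built over $L$, satisfy $\theta(\lambda,\kappa)\le\lambda^{++}$ whenever $\theta(\kappa\cdot\aleph_1)\le\lambda$. As recalled in [FK2], Shelah [Sh2] has proposed studying the sets ${}^\omega\lambda$ in place of power sets. The closest result in this direction is due to Apter and Koepke [AK]. From one measurable cardinal, they make $[\aleph_\omega]^\omega$ map onto an arbitrarily large cardinal while $GCH$ holds below $\aleph_\omega$. From stronger hypotheses they obtain injective failures of $SCH$ at $\aleph_\omega$, $\aleph_{\omega_1}$ or $\aleph_{\omega_2}$.

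We treat all bases and all exponents at once. A *pair* is a pair $(\lambda,\kappa)$ of infinite cardinals with $\kappa\le\lambda$, and pairs are ordered coordinatewise. For singular $\lambda$, let
$$w(\lambda):=\min_{\mu<\lambda}|\mathrm{Card}\cap[\mu,\lambda)|.$$
Call $(\lambda,\kappa)$ *free* if $\kappa=\lambda$, or if $\lambda$ is singular and $\operatorname{cf}\lambda\le\kappa\le w(\lambda)$. Every pair $(\lambda,\operatorname{cf}\lambda)$ is free. At the other pairs, the formulas of Hausdorff and Tarski compute $\lambda^\kappa$ from smaller powers.

Our construction collapses measurable cardinals. In Theorem A and Theorem B(b), cardinals, successors and cofinalities are those of the final model. Section 1 describes them in $V$, independently of the function to be realized.

**Theorem A.** *Let $V$ be a model of $ZFC+GCH$ with a proper class of measurable cardinals. Let $F$ be a class function of $V$ from free pairs to cardinals such that*

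- *$F(\lambda,\kappa)\ge\lambda^{++}$,*
- *$F$ is weakly monotone.*

*Then there is an extension $N\supseteq V$ satisfying $ZF$, in which all successor cardinals are regular and $\theta^N(\lambda,\kappa)=F(\lambda,\kappa)$ for all free pairs.*

In particular, suppose that $\Gamma(\lambda)\ge\lambda^{++}$ are cardinals with $\Gamma(\lambda')\le\Gamma(\lambda)$ whenever $\lambda'\le\lambda$ and $\operatorname{cf}\lambda'\le\operatorname{cf}\lambda$. Taking $F(\lambda,\kappa)=\sup\{\Gamma(\lambda')\mid\lambda'\le\lambda,\ \operatorname{cf}\lambda'\le\kappa\}$ gives
$$\theta^N(\lambda,\operatorname{cf}\lambda)=\Gamma(\lambda)\quad\text{for all }\lambda.$$
For example, the $GCH$ value $\lambda^{++}$ can be taken at all regular cardinals and all cardinals of cofinality $\omega$, and exceeded at every other cardinal. Also, for a singular $\lambda=\aleph_\lambda$ of cofinality $\omega$, the values $\theta(\lambda,\aleph_n)$ can increase strictly while $\theta(\kappa)=\kappa^{++}$ below $\lambda$. In $ZFC$, the set $\{\lambda^\kappa\mid 2^\kappa<\lambda\}$ is finite.

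The next theorem covers all pairs, in the case where each ${}^\kappa\lambda$ maps onto a largest cardinal $e(\lambda,\kappa)$. Call a function $e$ from pairs to cardinals *admissible* if it is weakly monotone, $e(\lambda,\kappa)>\lambda$ at free pairs, and
$$e(\lambda,\kappa)=\lambda\cdot\sup\{e(\pi)\mid\pi\le(\lambda,\kappa),\ \pi\text{ free}\}\quad\text{at all pairs.}$$

**Theorem B.**

(a) *Suppose that a model of $ZF$ has an inner model of $ZFC$ with the same cardinals, and satisfies $\theta(\lambda,\kappa)=e(\lambda,\kappa)^+$ at all pairs. Then $e$ is admissible.*

(b) *For $V$ as in Theorem A and every admissible $e$ in $V$, there is a $ZF$-extension $N$ with $\theta^N(\lambda,\kappa)=e(\lambda,\kappa)^+$ at all pairs.*

**Theorem C.** *The following theories are equiconsistent:*

- *$ZFC$ + "there is a proper class of measurable cardinals",*
- *$ZF$ + "$\theta(\lambda,\omega)>\lambda^{++}$ for a proper class of cardinals $\lambda$".*

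The forcing draws on several earlier ideas. Paths through a shared stock of Cohen sets come from [GK] and [FK1], and our verification of $ZF$ follows the pattern of [FK1]. Many Prikry sequences for the same measure appear in [AK]. Prikry forcing along a discrete set of measurables was analyzed by Fuchs [F]. Generic surjections which add no sets of ordinals go back to Monro [Mo]; see also [KS]. We attach to each free pair a set of coordinates and an ideal on it, and label paths generically modulo that ideal. The main point is that an element of ${}^\kappa\lambda$ can only detect labels belonging to pairs $\le(\lambda,\kappa)$.

Section 1 fixes the ground model. Section 2 introduces the forcing and Section 3 its symmetries. In Section 4 we show that $N\models ZF$ and identify its cardinals. Section 5 proves Theorems A and B(b). Section 6 contains Theorems B(a) and C, together with some questions.

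## 1. Basic Notation and the Ground Model.

Unexplained notation follows [J]. As usual, we treat $V$ as a countable transitive model. We assume that it carries a global well-order, which can be added without adding sets, and use this to make all choices in $V$.

Define a continuous sequence by $\kappa_0=\omega$ and the following two clauses.

- If $\alpha$ is $0$ or a successor, let $\mu_\alpha$ be the least measurable above $\kappa_\alpha$, and let $\kappa_{\alpha+1}=\mu_\alpha^+$.
- If $\alpha$ is a limit, let $\kappa_{\alpha+1}=\kappa_\alpha^+$.

The class $\mathcal K=\{\kappa_\alpha\mid\alpha\in\mathrm{Ord}\}$ will be the class of infinite cardinals of $N$. For infinite $\gamma$, let $\|\gamma\|$ be the largest member of $\mathcal K$ which is $\le\gamma$. For $\lambda\in\mathcal K$, let $\lambda^\oplus$ be the next member of $\mathcal K$, and let $\operatorname{cf}^*\lambda=\|\operatorname{cf}\lambda\|$.

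Until the end of Section 5, pairs and free pairs are computed with $\mathcal K$, $\|\cdot\|$ and $\operatorname{cf}^*$ in place of $\mathrm{Card}$, $|\cdot|$ and $\operatorname{cf}$. We write $\pi=(\lambda_\pi,\kappa_\pi)$. Unadorned notions such as $|X|$, $\operatorname{cf}$ and "regular" refer to $V$. So does $H_\nu$, the collection of sets of hereditary size $<\nu$. By $GCH$, $|H_\nu|=\nu$.

Put
$$\beta(\lambda,\kappa)=\begin{cases}\lambda&\text{if }\operatorname{cf}^*\lambda>\kappa,\\ \lambda^\oplus&\text{otherwise.}\end{cases}$$
Fix a weakly monotone function $F$ from *all* pairs to $\mathcal K$ with $F(\lambda,\kappa)>\beta(\lambda,\kappa)$.

For each $\mu=\mu_\alpha$, fix a normal measure $U_\mu$. For finite nonempty $a\subseteq\mathbb Q$, call a set of strictly increasing functions $a\to\mu$ *large* if it contains all such functions with range in some member of $U_\mu$. By Rowbottom's theorem, the large sets form a $\mu$-complete ultrafilter. Images and preimages of large sets under restriction to a nonempty subset of $a$ are large.

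Our class forcing will be an increasing union of set-sized complete subforcings. Such a forcing has a definable forcing relation and satisfies the truth lemma (see [HKLNS]). The same holds when the quantifiers range over hereditarily symmetric names.

## 2. The forcing.

We first define a forcing $\mathbb R$ which adds the generic sequences. Afterwards we equip these sequences with labels.

**Definition 1.** There are three kinds of *coordinates*, each with a *level*:

- a *Cohen coordinate* of level $\nu$, for each regular $\nu\in\mathcal K$;
- a *collapse coordinate* of level $\kappa_\alpha$, for each non-limit $\alpha$;
- a *Prikry coordinate* $\mu_\alpha$ of level $\mu_\alpha$, for each non-limit $\alpha$.

A *frame* is a set $E$ of pairs $(\iota,z)$, with $\iota$ a coordinate and $z\in\mathbb Q$, such that:

- each fibre $E_\iota=\{z\mid(\iota,z)\in E\}$ is finite;
- $\operatorname{dom}E$ contains only finitely many collapse coordinates;
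- for each regular $\nu$, the levels of $\operatorname{dom}E$ below $\nu$ are bounded in $\nu$.

Frames are closed under subsets and finite unions. We write $E\restriction d$ for the restriction to a set $d$ of coordinates, and $E_{\le\delta}$, $E_{>\delta}$, etc. for restrictions by level.

**Definition 2.** A *local condition* on a finite nonempty $a\subseteq\mathbb Q$ is:

- at the Cohen coordinate of level $\nu$, a partial function $a\times\nu\to2$ of size $<\nu$;
- at the collapse coordinate of level $\kappa_\alpha$, a partial function $a\times\kappa_\alpha\to\mu_\alpha$ of size $<\kappa_\alpha$;
- at a Prikry coordinate $\mu$, either a large set or a singleton $\{s\}$, where $s:a\to\mu$ is arbitrary.

The first two kinds are ordered by $\supseteq$, and the third by $\subseteq$.

Let $\mathbb R_E$ consist of all $r$ which assign to each $\iota\in\operatorname{dom}E$ a local condition on $E_\iota$, with singletons at only finitely many Prikry coordinates. These coordinates form $\operatorname{stem}(r)$. For $C\subseteq E$, we obtain $r\restriction C\in\mathbb R_C$ by restricting all functions to the fibres of $C$.

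Let $\mathbb R$ be the disjoint union of the $\mathbb R_E$. For $r\in\mathbb R_E$ and $r'\in\mathbb R_{E'}$, put $r'\le r$ if $E'\supseteq E$ and $r'\restriction E$ is coordinatewise below $r$.

**Lemma 3.** *Every $r\in\mathbb R_E$ has an extension with any prescribed larger frame. If $r'\in\mathbb R_{E'}$ and $r'\le r\restriction(E\cap E')$, then $r$ and $r'$ have a common extension in $\mathbb R_{E\cup E'}$.*

*Proof.* For the first statement, take preimages of large sets, extend singletons arbitrarily, and use large sets at new Prikry coordinates.

For the second, work at a coordinate common to both frames. At a Cohen or collapse coordinate, take the union. At a Prikry coordinate where both sets are large, intersect their preimages. Otherwise choose $s'\in r'(\mu)$, then $s\in r(\mu)$ agreeing with $s'$ on $E_\mu\cap E'_\mu$, and take $\{s\cup s'\}$. ∎

For the next four results, fix a frame $E$. Write $R=\mathbb R_E$, $R_{\le\delta}=\mathbb R_{E_{\le\delta}}$, and so on, so that $R=R_{\le\delta}\times R_{>\delta}$. Compatible conditions have a coordinatewise meet $r\wedge r'$.

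Say that $r'\le^*r$ if $r'\le r$ and the stems are equal. At a coordinate of level $\nu$, decreasing sequences of length $<\nu$ have lower bounds, which are large if all their terms are.

A *selection* for $r$ is a finite function $t$ on Prikry coordinates with $t(\mu)\in r(\mu)$. The condition $r^\frown t$ arises by replacing these $r(\mu)$ with $\{t(\mu)\}$. When $\mu$ is understood and $s\in r(\mu)$, we also write $r^\frown s$.

Call $r$ *ready* if $\mu_\alpha\in\operatorname{stem}(r)$ whenever $\operatorname{dom}E$ contains both $\mu_\alpha$ and the collapse coordinate of level $\kappa_\alpha$. The ready conditions are open dense.

**Lemma 4.** *Let $\rho\in\mathcal K$ be regular. Then $|R_{\le\rho}|<\rho^\oplus$. If $E$ has no collapse coordinate of level $\rho$, then $|R_{\le\rho}|\le\rho$.*

*Proof.* There are fewer than $\rho$ coordinates in $E_{\le\rho}$. By $GCH$, each has at most $\rho$ local conditions. The only exception is a collapse coordinate of level $\rho=\kappa_\alpha$, which has $\mu_\alpha$. ∎

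Call $A\subseteq R$ *suitable* if it is dense, closed downward under $\le^*$, and satisfies:

$(\dagger)$ If $\mu\in\operatorname{dom}E\setminus\operatorname{stem}(r)$ is a Prikry coordinate and $r^\frown s\in A$ for all $s\in r(\mu)$, then some $r'\le^*r$ lies in $A$.

**Lemma 5.** *If $A$ is suitable and $r$ is ready, then some $r'\le^*r$ lies in $A$.*

*Proof.* Let $P$ be the set of Prikry coordinates of $E$ outside $\operatorname{stem}(r)$. By readiness and Lemma 4, $|R_{<\mu}|<\mu$ for $\mu\in P$.

Go through $P$ in increasing order, building a $\le^*$-decreasing sequence below $r$. At stage $\mu$, consider in turn the $\mu$ many pairs $(u,s)\in R_{<\mu}\times r(\mu)$. Let $v$ be the part of the current condition above $\mu$. If some $v'\le^*v$ has $(u,\{s\},v')\in A$, replace $v$ by $v'$.

A coordinate of level $\nu$ is changed only at stages $\mu<\nu$, hence fewer than $\nu$ times. So we can take lower bounds at limits and at the end. The resulting $r_1\le^*r$ has the following property:

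$(1)$ If $q\le r_1$ lies in $A$ and $\mu=\max(\operatorname{stem}(q)\setminus\operatorname{stem}(r))$, then $(q_{<\mu},q(\mu),(r_1)_{>\mu})\in A$.

Indeed, $q_{>\mu}$ was a candidate for $v'$ at the relevant step.

Now shrink each $r_1(\mu)$, for $\mu\in P$, to a large set $r_2(\mu)$ such that for every $u\in R_{<\mu}$, the truth value of "$(u,\{s\},(r_1)_{>\mu})\in A$" is the same for all $s\in r_2(\mu)$. This defines $r_2\le^*r_1$.

Take $q\le r_2$ in $A$ with a stem of least size. Suppose that $\operatorname{stem}(q)\ne\operatorname{stem}(r)$, and let $\mu$ be as in $(1)$. Put $q'=(q_{<\mu},(r_2)_{\ge\mu})$. By $(1)$ and the choice of $r_2$, we have $q'^\frown s\in A$ for all $s\in q'(\mu)$. Then $(\dagger)$ gives a member of $A$ below $r_2$ with a smaller stem than $q$, a contradiction. Hence $q\le^*r$. ∎

For $\kappa<\nu$ in $\mathcal K$ with $\nu$ regular, let $W(\kappa,\nu)$ be the set of conditions in $\mathbb R$ which consist of

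- a member of $R_{\le\rho}$, for some regular $\rho\le\kappa$ in $\mathcal K$, and
- singletons on the fibres $E_\mu$ at finitely many Prikry coordinates $\mu\in(\rho,\nu)$.

By Lemma 4 and the boundedness of frames, $W(\kappa,\nu)\in H_\nu$. Given a generic filter on $R$, we say that $w\in W(\kappa,\nu)$ *holds* if some member of the filter extends $w$.

**Proposition 6.** *Let $\kappa\in\mathcal K$ and $\eta<\kappa^\oplus$. Let $(\nu_j\mid j<\eta)\in V$ be a sequence of regular members of $\mathcal K$ above $\kappa$. Let $G_E$ be generic on $R$, and let $x\in\prod_{j<\eta}\nu_j$ belong to $V[G_E]$.*

*Then there is a set $T\in V$ of triples $(j,\zeta,w)$, with $\zeta<\nu_j$, $w\in W(\kappa,\nu_j)$, and at most one $\zeta$ for each $(j,w)$, such that*
$$x(j)=\zeta\iff\text{some }w\text{ with }(j,\zeta,w)\in T\text{ holds}.$$

We call $T$ a *table* for $x$.

*Proof.* Let $\dot x$ be a name for $x$ which is forced to lie in the product. Let $A_j$ be the set of $r$ such that the conditions $r^\frown t$ deciding $\dot x(j)$, where $t$ is a selection on coordinates below $\nu_j$, are predense below $r$.

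We check that $A_j$ is suitable. It is dense, because $t$ may be empty. If $r'\le^*r\in A_j$, then every extension of $r'$ has an extension below some $r^\frown t$ as above. Such a $t$ is a selection for $r'$, so $r'\in A_j$.

For $(\dagger)$, suppose that $r^\frown s\in A_j$ for all $s\in r(\mu)$. If $\mu<\nu_j$, then $r\in A_j$. If $\mu>\nu_j$, let
$$X_s=\{(t,\zeta)\mid t\text{ is a selection for }r\text{ below }\nu_j,\ \ r^\frown s^\frown t\Vdash\dot x(j)=\zeta\}.$$
There are at most $2^{\nu_j}<\mu$ possibilities for $X_s$. Obtain $r'$ by shrinking $r(\mu)$ so that $X_s$ has a constant value $X$. For $(t,\zeta)\in X$, the condition $r'^\frown t$ forces $\dot x(j)=\zeta$. These conditions are predense below $r'$, so $r'\in A_j$.

Next we observe:

$(2)$ Let $r$ be ready, $\rho\le\kappa$ regular in $\mathcal K$, and $\eta'\le\eta$. Suppose that all coordinates of $E_{>\rho}$ outside $\operatorname{stem}(r)$ have level above $|R_{\le\rho}\times\eta'|$. Then there is $r'\le^*r$ with $r'_{\le\rho}=r_{\le\rho}$ such that for each $j<\eta'$, the set $\{u\mid(u,r'_{>\rho})\in A_j\}$ is dense below $r_{\le\rho}$.

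To see this, run through all pairs $(u,j)$ with $u\le r_{\le\rho}$ and $j<\eta'$. If $v$ is the current upper part, Lemma 5 gives $(u',v')\le^*(u,v)$ in $A_j$. Continue with $v'$, and take lower bounds at limits and at the end.

Now start with any ready $r$. We construct an extension $r^*$.

If $\kappa$ is regular, first put the Prikry coordinate in $(\kappa,\kappa^\oplus)$ into the stem, if $E$ has one. Then apply $(2)$ with $\rho=\kappa$ and $\eta'=\eta$.

If $\kappa$ is singular, reindex so that $\eta\le\kappa$. Choose regular $\rho_i\in\mathcal K$, for $i<\operatorname{cf}\kappa$, increasing to $\kappa$, such that $\rho_0>\operatorname{cf}\kappa$ and $E$ has no collapse coordinate at any level $\rho_i$. Apply $(2)$ successively with $\rho_i$ and $\min(\eta,\rho_i)$. Only levels above $\rho_0$ change, so lower bounds exist. Let $r^*$ be the final one.

By density, some such $r^*$ lies in $G_E$. By $(2)$ and the definition of $A_j$, for every $j$ there is $w\in W(\kappa,\nu_j)$ which holds and for which $r^*\wedge w$ decides $\dot x(j)$. Let $T$ consist of all $(j,\zeta,w)$ such that $w\in W(\kappa,\nu_j)$ is compatible with $r^*$ and $r^*\wedge w\Vdash\dot x(j)=\zeta$. ∎

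**Corollary 7.** *Every $x$ as in Proposition 6 is pointwise below a member of $V\cap\prod_j\nu_j$. Every regular member of $\mathcal K$ remains regular in $V[G_E]$, and every member of $\mathcal K$ remains a cardinal.*

*Proof.* A table lists fewer than $\nu_j$ possible values for $x(j)$. For regularity, apply this to a function from an infinite $\eta<\nu$ into $\nu$, with $\kappa=\|\eta\|$. The other members of $\mathcal K$ are limits of regular ones. ∎

We turn to the labels.

**Definition 8.** To each free pair $\pi=(\lambda,\kappa)$ we assign, in $V$, a set $D_\pi$ of coordinates and an ideal $\mathcal I_\pi$ on $D_\pi$.

*Case $\kappa=\lambda$.* If $\lambda$ is regular, $D_\pi$ consists of the Cohen coordinate of level $\lambda$. If $\lambda$ is singular, $D_\pi$ consists of $\operatorname{cf}\lambda$ many Cohen coordinates whose levels lie above $\operatorname{cf}\lambda$ and are cofinal in $\lambda$. The ideal consists of the sets whose levels are bounded below $\lambda$.

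*Case $\kappa<\lambda$.* Let $\chi=\max(\kappa,\operatorname{cf}\lambda)$, so that $\chi<\kappa^\oplus$. Choose $(\lambda_i\mid i<\operatorname{cf}\lambda)$ increasing to $\lambda$, with $\lambda_0>\chi$. If $\kappa$ is regular, put $\eta=1$ and $\nu_0=\kappa$. Otherwise put $\eta=\operatorname{cf}\kappa$, and let $(\nu_j\mid j<\eta)$ be regular members of $\mathcal K$ above $\eta$ which increase to $\kappa$.

Since $\pi$ is free, every final segment of $\lambda$ contains at least $\chi$ Prikry coordinates. So we can choose pairwise distinct Prikry coordinates
$$\mu(i,j,\zeta)\in(\lambda_i,\lambda)\qquad(i<\operatorname{cf}\lambda,\ j<\eta,\ \zeta<\nu_j).$$
These form $D_\pi$. The ideal $\mathcal I_\pi$ is generated by the sets
$$\{\mu(i,j,\zeta)\mid\mu(i,j,\zeta)<\gamma\ \text{ or }\ j<j_0\ \text{ or }\ \zeta<g(j)\},$$
for $\gamma<\lambda$, $j_0<\eta$ and $g\in\prod_j\nu_j$.

In both cases, $\mathcal I_\pi$ is proper and contains the sets whose levels are bounded below $\lambda_\pi$. Also $|D_\pi|<\kappa_\pi^\oplus$. As $|D_\pi|$ is below the least level of $D_\pi$, every function $D_\pi\to\mathbb Q$ is a frame.

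A *label* is a pair $(\pi,\xi)$ with $\pi$ free and $\xi<F(\pi)$. A *thread* is a triple $(b,\pi,\xi)$, where $(\pi,\xi)$ is a label and $b:D_\pi\to\mathbb Q$. It is *inside* a frame $C$ if $b\subseteq C$. It is *small on* $C$ if $\operatorname{dom}(b\cap C)\in\mathcal I_\pi$. It cannot be both.

**Definition 9.** A condition in $\mathbb P$ is a triple $p=(E_p,r_p,h_p)$, where $E_p$ is a frame, $r_p\in\mathbb R_{E_p}$, and $h_p$ is a finite set of threads inside $E_p$. For distinct threads $(b,\pi,\xi)$ and $(b',\pi,\xi')$ in $h_p$, we require $\operatorname{dom}(b\cap b')\in\mathcal I_\pi$.

Put $q\le p$ if $r_q\le r_p$, $h_q\supseteq h_p$, and every thread in $h_q\setminus h_p$ is small on $E_p$.

A frame $C\subseteq E_p$ is *closed in $p$* if every thread of $p$ is inside $C$ or small on $C$. In this case, let $p\restriction C$ consist of $C$, $r_p\restriction C$, and the threads of $p$ inside $C$. Then $p\le p\restriction C$.

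**Lemma 10.** *If $C$ is closed in $p$, $q\le p\restriction C$ and $E_p\cap E_q=C$, then $p$ and $q$ are compatible.*

*Proof.* Combine $r_p$ and $r_q$ by Lemma 3, and take $h_p\cup h_q$. A thread in $h_p\setminus h_q$ is small on $C$ by closedness, hence small on $E_q$. A thread in $h_q\setminus h_p$ is small on $C$ because $q\le p\restriction C$, hence small on $E_p$. This gives the requirement on distinct threads, and shows that the resulting condition extends both $p$ and $q$. ∎

For $\delta\in\mathcal K$, let $\mathbb P_\delta$ be the set of conditions whose frames have levels $\le\delta$. The frame $(E_p)_{\le\delta}$ is closed in $p$, since threads with $\lambda_\pi\le\delta$ are inside it and the others are small on it. Write $p\restriction\delta$ for the corresponding restriction. By Lemma 10, each $\mathbb P_\delta$ is a complete subforcing of $\mathbb P$.

Fix a $V$-generic filter $G$ on $\mathbb P$. Say that $w\in\mathbb R$ *holds* if $r_p\le w$ for some $p\in G$. By Lemma 3, the set $G_E$ of members of $\mathbb R_E$ which hold is $V$-generic on $\mathbb R_E$.

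## 3. Symmetric names.

Let $L(\lambda,\kappa)$ be the set of labels $(\pi,\xi)$ with $\pi\le(\lambda,\kappa)$. Call a set $J$ of labels *light* if
$$|J\cap L(\lambda,\kappa)|<F(\lambda,\kappa)\quad\text{for all pairs }(\lambda,\kappa).$$
The light sets form an ideal containing the finite sets.

Our automorphisms are the pairs $(\sigma,\tau)$ of the following kind. The map $\sigma$ applies an order automorphism of $\mathbb Q$ at each coordinate, and is trivial outside a set of coordinates. The map $\tau$ is a permutation of finitely many labels which preserves their first components. The first acts on frames, local conditions and the functions $b$. The second acts on the labels of threads.

**Definition 11.** Let $C$ be a frame and $J$ a light set. A name is *supported by* $(C,J)$ if it is fixed by every $(\sigma,\tau)$ which fixes $C$ and $J$ pointwise. The class $HS$ consists of the names which hereditarily have supports, and
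$$N=\{\dot x^G\mid\dot x\in HS\}.$$

Automorphisms preserve frames and light sets, so they preserve $HS$. They act on $\mathbb P_\delta$ only through levels $\le\delta$. Hence a $\mathbb P_\delta$-name in $HS$ has a support whose frame has levels $\le\delta$.

From now on, $\Vdash$ is the forcing relation for $\mathbb P$ with quantifiers ranging over $HS$. It satisfies the symmetry lemma.

**Lemma 12.** *Suppose that $p\Vdash\varphi(\dot x_0,\dots,\dot x_{n-1})$, that $(C,J)$ supports these names, and that $C$ is closed in $p$. Then $p\restriction C\Vdash\varphi(\dot x_0,\dots,\dot x_{n-1})$.*

*Proof.* Let $q\le p\restriction C$. All fibres are finite subsets of $\mathbb Q$, so there is $\sigma$ which fixes $C$ pointwise and moves $E_p\setminus C$ off $E_q$. Then $C$ is closed in $\sigma p$, and $(\sigma p)\restriction C=p\restriction C$. By Lemma 10, $q$ is compatible with $\sigma p$, which forces $\varphi$. So no extension of $p\restriction C$ forces $\neg\varphi$. ∎

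## 4. The symmetric submodel.

The class $N$ is transitive and contains $V$. It also contains every $G_E$, whose canonical name is supported by $(E,\emptyset)$.

**Lemma 13 (Approximation).** *Let $X\in N$ be a subset of a set in $V$. Then $X\in V[G_{E_p}]$ for all sufficiently strong $p\in G$.*

*Proof.* Let $p\in G$ have a frame $E$ such that some $(E,J)$ supports a name $\dot X\in HS$ for $X$. For $q\le p$, the frame $E$ is closed in $q$, and $q\restriction E=(E,r_q\restriction E,h_p)$. Moreover, $(E,r,h_p)\in G$ for all $r\in G_E$. By Lemma 12,
$$X=\{y\mid\exists r\in G_E\ \ (E,r,h_p)\Vdash\check y\in\dot X\}.\qquad∎$$

**Lemma 14.** *Let $\varphi$ be a formula with quantifiers over $N$, and let $\mathcal X\in V$ be a set of tuples of $\mathbb P_\delta$-names, not necessarily symmetric. There is $B\in N$ such that for all $\dot x\in\mathcal X$, if $\varphi(\dot x^G,y)$ holds for some $y\in N$, then it holds for some $y\in B$.*

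*Proof.* For each $\dot x\in\mathcal X$ and $q_0\in\mathbb P_\delta$, choose, if possible, $q$ and $\dot y\in HS$ with $q\restriction\delta=q_0$ and $q\Vdash\varphi(\dot x,\dot y)$. All the chosen names are $\mathbb P_\varepsilon$-names of name rank below $\varepsilon$, for some $\varepsilon\in\mathcal K$. The set of all such names in $HS$ is invariant under automorphisms. So the set $B$ of their values belongs to $N$.

Suppose that $\varphi(\dot x^G,y)$ holds for some $y\in N$. Then a pair $(q,\dot y)$ was chosen for $\dot x$ and some $q_0\in G$. Given $q'\le q_0$, take $\sigma$ which is trivial on levels $\le\delta$ and moves $(E_q)_{>\delta}$ off $E_{q'}$. By Lemma 10, $\sigma q$ is compatible with $q'$. By genericity, $\sigma q\in G$ for some such $\sigma$. Since $\sigma$ fixes $\dot x$, the element $(\sigma\dot y)^G\in B$ is a witness. ∎

**Proposition 15.** *$N\models ZF$.*

*Proof.* For Separation, let $\dot a,\dot z\in HS$ be $\mathbb P_\delta$-names. The name
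$$\{(\dot x,q)\mid\dot x\in\operatorname{dom}\dot a,\ q\in\mathbb P_\delta,\ q\Vdash\dot x\in\dot a\wedge\varphi(\dot x,\dot z)\}$$
lies in $HS$. It has the required value by Lemma 12, applied to the restrictions $p\restriction\delta$ of sufficiently strong $p\in G$. Collection follows from Lemma 14. Extensionality, Foundation, Pairing, Union and Infinity hold for the usual reasons.

For Power Set, let $Y=\dot Y^G$, where $\dot Y\in HS$ is a $\mathbb P_\delta$-name. Take $\rho\in\mathcal K$ above $\delta$ and $|\operatorname{dom}\dot Y\times\mathbb P_\delta|$. We claim that every $Z\subseteq Y$ in $N$ lies in $V[G\cap\mathbb P_{\rho^\oplus}]$.

Choose $p\in G$ with a frame $E$ such that some $(E,J)$ supports a name $\dot Z\in HS$ for $Z$. Let $Z^*$ be the set of all $(\dot y,q\restriction\delta)$ such that

- $\dot y\in\operatorname{dom}\dot Y$, $q\le p$ and $q\Vdash\dot y\in\dot Z$;
- $(E_q)_{>\delta}=E_{>\delta}$, and $(r_q)_{>\delta}$ holds.

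Then $Z^*\in V[G_E]$.

For such a $q$, we have $h_q=h_p\cup h_{q\restriction\delta}$. Indeed, any further thread would be small on both $E$ and $(E_q)_{\le\delta}$, hence on $E_q$. It follows that $q\in G$ whenever $q\restriction\delta\in G$.

Conversely, suppose that $\dot y\in\operatorname{dom}\dot Y$ and $\dot y^G\in Z$. Take a sufficiently strong $q'\le p$ in $G$ which forces this. The frame $E\cup(E_{q'})_{\le\delta}$ is closed in $q'$. By Lemma 12, the restriction of $q'$ to it is a condition $q$ as above. Thus
$$Z=\{\dot y^G\mid\exists q_0\in G\ (\dot y,q_0)\in Z^*\}.$$

Apply Proposition 6 to the characteristic function of $Z^*$, with $\kappa=\rho$ and $\nu_j=\rho^\oplus$. This shows $Z^*\in V[G\cap\mathbb P_{\rho^\oplus}]$, and the claim follows.

So every subset of $Y$ in $N$ has a name contained in $\operatorname{dom}\dot Y\times\mathbb P_{\rho^\oplus}$. Lemma 14, for these names and the formula $x=y$, gives $B\in N$ containing all those subsets. Now apply Separation. ∎

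**Corollary 16.** *The infinite cardinals of $N$ are the members of $\mathcal K$, and $\operatorname{cf}^N\lambda=\operatorname{cf}^*\lambda$. In particular, all successor cardinals of $N$ are regular.*

*Proof.* By Lemma 13 and Corollary 7, the members of $\mathcal K$ remain cardinals, and the regular ones remain regular. Every other infinite $V$-cardinal $\rho$ lies in an interval $(\kappa_\alpha,\mu_\alpha]$. The collapse coordinate gives a surjection $g:\kappa_\alpha\to\mu_\alpha$ in $N$ whose proper initial segments lie in $V$. If $\rho$ is regular in $V$, then $i\mapsto\sup(g[i]\cap\rho)$ is a monotone cofinal map from $\kappa_\alpha$ to $\rho$. Hence $\operatorname{cf}^N\rho=\kappa_\alpha$. ∎

The ideals in Definition 8 were chosen for the next lemma.

**Lemma 17.** *Let $\pi$ be free with $\kappa_\pi<\lambda_\pi$. Every $d\subseteq D_\pi$ in $N$ with $|d|^N<\kappa_\pi$ is contained in a member of $\mathcal I_\pi$.*

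*Proof.* Choose $j_0$ with $|d|^N<\nu_{j_0}$. For $j\ge j_0$, let
$$g(j)=\sup\{\zeta+1\mid\exists i\ \mu(i,j,\zeta)\in d\},$$
and let $g(j)=0$ for $j<j_0$. Since $\nu_j$ is regular in $N$, we have $g\in\prod_j\nu_j$. If $\eta=1$, then $g\in V$. Otherwise Lemma 13 and Corollary 7 bound $g$ by a member of $V\cap\prod_j\nu_j$. ∎

## 5. $\theta^N(\lambda,\kappa)=F(\lambda,\kappa)$

We begin with the lower bound.

**Proposition 18.** *If $J\subseteq L(\lambda,\kappa)$ is light and nonempty, then $N$ contains a surjection from ${}^\kappa\lambda$ onto $J$.*

*Proof.* For $b:D_\pi\to\mathbb Q$, let $f_b$ assign to each $\iota\in D_\pi$ the generic object at $(\iota,b(\iota))$. This object is an ordinal or a Cohen function. The canonical $\mathbb P_\lambda$-name $\dot f_b$ is supported by $(b,\emptyset)$, and $(\sigma,\tau)\dot f_b=\dot f_{\sigma b}$. Therefore
$$X=\{((\pi,f_b),(\pi,\xi))\mid(\pi,\xi)\in J,\ (b,\pi,\xi)\in h_p\text{ for some }p\in G\}$$
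has a name supported by $(\emptyset,J)$, and belongs to $N$.

The relation $X$ is a function. To see this, let $p\in G$ contain distinct threads $(b,\pi,\xi)$ and $(b',\pi,\xi')$. Then $b$ and $b'$ differ everywhere outside a member of $\mathcal I_\pi$. In the Cohen case, $f_b\ne f_{b'}$ by genericity. In the Prikry case, they differ at some $\mu\notin\operatorname{stem}(r_p)$. The members of $r_p(\mu)$ are injective, so again $f_b\ne f_{b'}$.

The range of $X$ is $J$. Indeed, any $p$ can be extended by a thread with a prescribed label, whose function $b$ is disjoint from $E_p$.

Finally, let $\bar\kappa$ be the largest $V$-cardinal below $\kappa^\oplus$. There are at most $\lambda$ many $\pi\le(\lambda,\kappa)$, and $V$ provides injections $D_\pi\to\bar\kappa$ for all of them. In the Cohen case, the levels of $D_\pi$ are at most $\kappa$. So in $N$, the domain of $X$ injects into $\lambda\times{}^{\bar\kappa}\lambda$, which is in bijection with ${}^\kappa\lambda$. ∎

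**Proposition 19.** *For every pair $(\lambda,\kappa)$, there is no surjection ${}^\kappa\lambda\to F(\lambda,\kappa)$ in $N$.*

*Proof.* Write $\beta=\beta(\lambda,\kappa)$ and $\Theta=F(\lambda,\kappa)$. Suppose that $S=\dot S^G$ is such a surjection, with $\dot S\in HS$. Choose $p_0=(E_0,r_0,h_0)\in G$ and a light set $J$ such that $p_0$ forces $\dot S$ to be a function, $(E_0,J)$ supports $\dot S$, and $J$ contains the labels occurring in $h_0$.

A *probe* is a triple $(d,T,q)\in V$ with the following properties:

- $d\in H_\beta$ is a set of coordinates;
- $q\le p_0$, and $E_q$ agrees with $E_0$ outside $d$;
- every thread $(b,\pi,\xi)\in h_q\setminus h_0$ has $\pi\le(\lambda,\kappa)$ and $D_\pi\subseteq d$;
- $T\in H_\beta$ is a set of triples $(j,\zeta,w)$, where $w\in\mathbb R$ has its frame contained in $E_q\restriction d$.

Let $\dot x_T$ be the canonical $\mathbb P_\beta$-name for the set of all $(j,\zeta)$ such that some $w$ with $(j,\zeta,w)\in T$ holds. It is supported by $(E_q\restriction d,\emptyset)$.

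*Claim. For every $x\in{}^\kappa\lambda\cap N$, there is a probe $(d,T,q)$ with $q\in G$ and $q\Vdash(\dot x_T,\check\gamma)\in\dot S$, where $\gamma=S(x)$.*

By Lemma 13, take $p_1=(E,r_1,h_1)\le p_0$ in $G$ with $x\in V[G_E]$. There is a regular $\nu\in\mathcal K$ with $\kappa<\nu\le\beta$ and $\operatorname{rg}x\subseteq\nu$. If $\beta$ is regular, take $\nu=\beta$. Otherwise $\beta=\lambda$ is singular with $\operatorname{cf}^N\lambda>\kappa$, so $x$ is bounded in $\lambda$.

Proposition 6 gives a table $T\in H_\nu$ for $x$. Its Cohen and collapse coordinates have level $\le\kappa$, and its Prikry coordinates are below $\nu$. For each $j<\kappa$, let $w_j$ be the first condition which holds and has $(j,x(j),w_j)\in T$. Let $d_0$ be the set of coordinates of level $>\kappa$ occurring in the $w_j$. Then $d_0\in N$ and $|d_0|^N\le\kappa$.

Call a thread $(b,\pi,\xi)\in h_1\setminus h_0$ *low* if $\pi\le(\lambda,\kappa)$, and *high* otherwise. For each high thread with $\kappa<\kappa_\pi<\lambda_\pi$, use Lemma 17 to cover $d_0\cap D_\pi$ by some $I_\pi\in\mathcal I_\pi$. Delete from $T$ all entries which use a coordinate in $D_\pi\setminus I_\pi$.

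There are only finitely many such threads, so the reduced $T$ is in $V$. These sets $D_\pi$ lie above $\kappa$, so the entries with the $w_j$ survive. Hence we still have $\dot x_T^G=x$.

Let $d$ consist of the coordinates occurring in the reduced $T$, together with the sets $D_{\pi'}$ of the low threads. Every free $\pi'\le(\lambda,\kappa)$ has $\lambda_{\pi'}<\beta$, so $d\in H_\beta$. We check that $d\cap D_\pi\in\mathcal I_\pi$ for every high thread. There are three cases.

- If $\kappa_\pi=\lambda_\pi$, then $\lambda_\pi>\kappa$, while the Cohen coordinates in $d$ have level $\le\kappa$.
- If $\kappa<\kappa_\pi<\lambda_\pi$, then the coordinates of $T$ in $D_\pi$ lie in $I_\pi$. Each low $D_{\pi'}$ has size $<\kappa^\oplus\le\kappa_\pi$, so Lemma 17 applies to $D_{\pi'}\cap D_\pi$.
- If $\kappa_\pi<\lambda_\pi$ and $\kappa_\pi\le\kappa$, then $\lambda_\pi$ is a limit member of $\mathcal K$ above $\lambda$. All levels in $d$ are below $\lambda^\oplus<\lambda_\pi$.

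Take $p\le p_1$ in $G$ forcing $(\dot x_T,\check\gamma)\in\dot S$, and put $C=E_0\cup(E\restriction d)$. The threads of $h_0$ and the low threads are inside $C$. The high threads are small on $E_0$ and on $E\restriction d$. The threads of $h_p\setminus h_1$ are small on $E\supseteq C$. So $C$ is closed in $p$. By Lemma 12, $q=p\restriction C$ is as required. This proves the claim.

It remains to count. Let $J'$ consist of $J\cap L(\lambda,\kappa)$ together with, for each free $\pi\le(\lambda,\kappa)$, the first $\omega$ labels $(\pi,\xi)$ outside $J$. Since $J$ is light, these labels exist and $|J'|<\Theta$.

The *trace* of a probe $(d,T,q)$ is
$$\big(d,\ T,\ r_q\restriction(E_q\restriction d),\ h_q\setminus h_0\big).$$
It is determined by an element of $H_\beta$ and finitely many labels. So the set $Y\in V$ of traces with all labels in $J'$ has size at most $\beta\cdot|J'|<\Theta$.

For $y\in Y$, put $\Phi(y)=\gamma$ if there is a probe $(d,T,q)$ with trace $y$ such that the part of $r_q$ outside $d$ holds and $q\Vdash(\dot x_T,\check\gamma)\in\dot S$. The part outside $d$ has its frame contained in $E_0$, so $\Phi\in V[G_{E_0}]$.

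Two such probes with the same trace have the same frame, the same threads and the same local conditions on $d$. Outside $d$, their local conditions are compatible. So their conditions are compatible, and $\Phi$ is a partial function.

Given $\gamma<\Theta$, choose $x$ with $S(x)=\gamma$ and a probe $(d,T,q)$ as in the claim. Choose $\tau$ which fixes $J$ pointwise and moves the labels of $h_q\setminus h_0$ into $J'$. It fixes $p_0$, $\dot S$, $\dot x_T$ and $r_q$. Hence the trace of $(d,T,\tau q)$ lies in $Y$, and $\Phi$ maps it to $\gamma$.

Thus $V[G_{E_0}]$ contains a partial map from $Y$ onto $\Theta$. Since $\Theta\in\mathcal K$, this contradicts Corollary 7. ∎

*Proof of Theorem A.* Extend the given function to all pairs by
$$F(\lambda,\kappa)=\max\big(\lambda^\oplus,\ \sup\{F(\pi)\mid\pi\le(\lambda,\kappa)\text{ free}\}\big).$$
This is monotone and agrees with the given values. It exceeds $\beta(\lambda,\kappa)$ because $(\lambda,\operatorname{cf}^*\lambda)$ is free. Let $N$ be the resulting model.

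Proposition 19 gives $\theta^N\le F$. If $\pi$ is free and $0<\gamma<F(\pi)$, then $\{\pi\}\times\gamma$ is light by monotonicity. So Proposition 18 gives $\theta^N(\pi)>\gamma$. The remaining assertions are Proposition 15 and Corollary 16. ∎

*Proof of Theorem B(b).* Take $F(\lambda,\kappa)=e(\lambda,\kappa)^\oplus$, which satisfies the requirements of Section 1. Again $\theta^N\le F$. Given a pair $(\lambda,\kappa)$, let
$$J=\{(\pi,\xi)\mid\pi\le(\lambda,\kappa)\text{ free},\ \xi<e(\pi)\}.$$
By admissibility, $|J\cap L(\lambda',\kappa')|\le e(\lambda',\kappa')$ for all pairs, so $J$ is light. Thus ${}^\kappa\lambda$ maps onto $J$ in $N$, and of course onto $\lambda$. Since $e(\lambda,\kappa)\le\max(\lambda,|J|)$, it maps onto $e(\lambda,\kappa)$. ∎

## 6. Discussion and Remarks

We first show that the rules in the definition of admissibility cannot be avoided when an inner model of Choice computes the cardinals correctly.

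*Proof of Theorem B(a).* Below any given bound, the inner model provides a sequence of injections $i_\gamma:\gamma\to|\gamma|$. Hence successor cardinals are regular. Also, for infinite $s$, the union of an $s$-sequence of sets of ordinals of size $\le s$ has size $\le s$.

Monotonicity is clear. If $(\lambda,\kappa)$ is free, let $A$ be a set of ordinals coding $(i_\gamma\mid\gamma<\lambda^+)$ and a cofinal map $\kappa\to\lambda$. König's theorem in $L[A]$ gives $e(\lambda,\kappa)\ge\lambda^+$.

Let $s=\lambda\cdot\sup\{e(\pi)\mid\pi\le(\lambda,\kappa)\text{ free}\}$. Clearly $e(\lambda,\kappa)\ge s$. We prove the converse by induction on $\lambda$, and may assume that the pair is not free.

If $\operatorname{cf}\lambda>\kappa$, then ${}^\kappa\lambda=\bigcup_{\kappa\le\gamma<\lambda}{}^\kappa\gamma$. By induction, each image of ${}^\kappa\gamma$ in the ordinals has size $\le s$. So the same holds for ${}^\kappa\lambda$.

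Otherwise $\lambda$ is singular and $w:=w(\lambda)<\kappa<\lambda$. Choose a cardinal $\mu\in[\kappa,\lambda)$ such that $[\mu,\lambda)$ contains only $w$ many cardinals. We show that ${}^\kappa\lambda$ is a surjective image of ${}^w\lambda\times{}^\kappa\mu$.

Given $x_0\in{}^\kappa\lambda$, define $x_n$ recursively. For each cardinal $\nu\in[\mu,\lambda)$, let $\gamma_n(\nu)$ be the least ordinal in $[\nu,\nu^+)$ above all values of $x_n$ in that interval. If $\nu=|x_n(j)|\ge\mu$, put $x_{n+1}(j)=i_{\gamma_n(\nu)}(x_n(j))$. Otherwise put $x_{n+1}(j)=x_n(j)$.

Each sequence $(x_n(j))_n$ decreases until it falls below $\mu$. The set of all $\gamma_n(\nu)$ has size at most $w$. We recover $x_0(j)$ from the final value and the finite list of ordinals $\gamma_n(\nu)$ that were used. So $x_0$ is decoded uniformly from an enumeration of this set and a function $\kappa\to\mu\times w^{<\omega}$.

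Put $A={}^w\lambda$ and $B={}^\kappa\mu$. Their images in the ordinals have size $\le s$, since $(\lambda,w)$ is free and by induction. Let $g:A\times B\to\mathrm{Ord}$. The order types of the sets $g[A\times\{b\}]$ lie below $s^+$ and form an image of $B$, so they are bounded by some $\gamma<s^+$. For each $\xi<\gamma$, the $\xi$-th elements of these sets form an image of a subset of $B$. Hence $|\operatorname{rg}g|\le s$. ∎

For the lower bound in Theorem C, we extend the covering argument of [AK]. We use the following facts about the core model for sequences of measures [Mi].

*Assume $ZFC$ and that no inner model has a measurable $\kappa$ of order $\kappa^{++}$. Then the core model $K$ satisfies $GCH$ and is unchanged by set forcing. If all measurables of $K$ lie below a cardinal $\eta$, then every countable set of ordinals is contained in some $y\in K$ with $|y|\le\eta\cdot2^{\aleph_0}$.*

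The last statement is Mitchell's covering lemma in the case where all indiscernibles lie below $\eta$.

*Proof of Theorem C.* A proper class of measurables is relatively consistent with $GCH$. So one direction follows from Theorem A with $F(\lambda,\kappa)=\lambda^{+++}$.

For the other, work in $ZF$ and suppose that no inner model of $ZFC$ has a proper class of measurables. Then none has a measurable limit of measurables, since iterating its measure through the ordinals would produce a proper class of them. So $K=K^{HOD}$ exists, and its measurables lie below some cardinal $\eta$. Put $\eta'=\max(\eta,\theta(\omega))^+$.

Let $x\in{}^\omega\lambda$. By Vopěnka's theorem, $HOD[x]$ is a set-generic extension of $HOD$. By covering in $HOD[x]$, the range of $x$ lies in some $y\subseteq\lambda$ in $K$ of order type $<\eta'$. As $K$ has at most $\lambda^+$ subsets of $\lambda$, the set ${}^\omega\lambda$ is a surjective image of $\lambda^+\times{}^\omega\eta'$.

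For $\lambda\ge\theta(\eta',\omega)$, every image of this product in the ordinals is a union of $\lambda^+$ sets of order type $<\lambda$. Hence $\theta(\lambda,\omega)\le\lambda^{++}$ for all such $\lambda$. ∎

The large values in $N$ are purely surjective. By Lemma 13, a well-ordered sequence of elements of ${}^\kappa\lambda$ lies in some $V[G_E]$. There, each of its terms is determined by a table in $H_{\beta(\lambda,\kappa)}$. So no well-orderable subset of ${}^\kappa\lambda$ exceeds the size predicted by $GCH$.

The two halves of Theorem B concern different classes of models. Our $N$ does not have the cardinals of $V$, and we do not claim that it has any inner model of Choice with the same cardinals. Part (b) shows that $ZF$ imposes no rule on $e$ beyond admissibility. We do not know whether $ZF$ proves all the rules in part (a).

Two cases are of particular interest. First, does $ZF$ prove that ${}^{\operatorname{cf}\lambda}\lambda$ maps onto $\lambda^+$? For countable cofinality, this is closely related to a question in [FK2]. Second, can $\theta(\aleph_\omega,\aleph_1)$ be much larger than both $\theta(\aleph_\omega,\aleph_0)$ and $\theta(\aleph_1)$?

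Finally, the finiteness of the fibres is essential to our forcing, since an infinite set of rationals need not admit an increasing map into the ordinals. We leave open whether the appropriate version of Theorem A holds with $DC$.
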